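# Thickness-independent crossing bounds for critical percolation on slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the box-crossing property for critical Bernoulli percolation on $\mathbb Z^2\times\{0,\dots,k-1\}^{d-2}$ holds at large scales with constants depending on neither $k$ nor $d$. The one-arm exponent is likewise bounded below by an absolute constant. We also prove a lower bound on crossing probabilities valid at every scale. It is polynomial in $k$ for $d=3$ and quasi-polynomial for $d\ge4$. The previous bounds were exponentially small in $k$.

## 1. Introduction

Let $\mathbb S_{k,d}=\mathbb Z^2\times\{0,\dots,k-1\}^{d-2}$. Throughout, $\mathbb P$ is Bernoulli bond percolation at the critical parameter $p$ of the graph under consideration. Distances are horizontal:
$$|v-z|=\max(|v_1-z_1|,|v_2-z_2|),\qquad B(z,s)=\{v:|v-z|\le s\}.$$
We identify a subset of $\mathbb Z^2$ with the union of the columns above it. Let
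$$\Pi(m,n)=\mathbb P\big(\{v_1\le0\}\leftrightarrow\{v_1\ge m-1\}\text{ in }\{0\le v_2<n\}\big)$$
be the probability of a left-right crossing of an $m\times n$ rectangle.

### Previous results

Duminil-Copin, Sidoravicius and Tassion [DST] proved that slabs have no infinite cluster at criticality. Basu and Sapozhnikov [BS] proved that $\liminf_n\Pi(\lfloor\rho n\rfloor,n)>0$ for every $\rho>0$. Their proof gives a lower bound of the form $\exp(-Ck^{d-2})$.

Independently, Newman, Tassion and Wu [NTW, Theorem 3.1 and Corollary 3.2] proved the two-sided bound
$$c_\rho(k)\le\Pi(\lfloor\rho n\rfloor,n)\le1-c_\rho(k),$$
and polynomial one-arm decay with an exponent $\delta(k)>0$. They remark that their $c_\rho(k)$ tends quickly to $0$ and that their proof gives $\delta(k)\ge C^{-k}$. They ask for better bounds on both.

To my knowledge these are the best existing results. The universal crossing theorem of Köhler-Schindler and Tassion [KT] requires planarity. The recent proof that $\theta(p_c)=0$ on $\mathbb Z^d$ through the Kozma–Nitzan inequality (see [KN, Bl, Go]) addresses a different question and is not used here.

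### New results

**Theorem 1.** There are absolute constants $c,\delta>0$ such that the following hold on $\mathbb S_{k,d}$ for all $k\ge2$ and $d\ge3$.

1. For every $\rho>0$,
$$c^{1+\rho}\le\liminf_{n\to\infty}\Pi(\lfloor\rho n\rfloor,n)\le\limsup_{n\to\infty}\Pi(\lfloor\rho n\rfloor,n)\le1-c^{1+1/\rho}.$$
2. There is $s_0$, depending on the graph, such that for $s\ge s_0$ and $n\ge2s$,
$$\mathbb P\big(B(0,s)\leftrightarrow\{|v|\ge n\}\big)\le(s/n)^\delta .$$

**Theorem 2.** For $d\ge3$ and $\rho\ge1$ there is $C=C(d,\rho)$ such that on $\mathbb S_{k,d}$, for all $k\ge2$, $n\ge1$ and $1\le m\le\rho n$,
$$\Pi(m,n)\ge\begin{cases}k^{-C}&\text{if }d=3,\\ k^{-C\log k}&\text{if }d\ge4.\end{cases}$$
On the periodic slab $\mathbb Z^2\times(\mathbb Z/k\mathbb Z)^{d-2}$, $k\ge3$, the bound $k^{-C}$ holds for every $d\ge3$.

Theorem 1 is a case of a more general statement. Call a connected, locally finite graph $G$ *admissible* if its vertex set is $\mathbb Z^2\times F$ with $F$ finite, and every symmetry of the square lattice lifts to an automorphism of $G$. The edges of such a graph have horizontal length at most some integer $\ell\ge1$. Put
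$$a(s)=\mathbb P\big(B(0,s)\leftrightarrow\{|v|\ge2s\}\big).$$

**Theorem 3.** The conclusions of Theorem 1 hold, with the same absolute constants, for every admissible graph satisfying
$$\limsup_{s\to\infty}a(s)<1.\tag{H}$$

For slabs, (H) is [NTW, Corollary 3.2(2)]. That paper is written for $d=3$, and its authors explain that the argument applies to $\mathbb Z^2\times F$ for every finite connected graph $F$. So Theorem 3 implies Theorem 1. Theorem 2 does not use (H).

The scale at which the constants of Theorem 1 take effect depends on $k$. I do not prove a bound uniform in $n$ and $k$ simultaneously, nor the crossing estimate on $\mathbb Z^d$ conjectured in [BS].

### Method

The gluing lemma of [DST] prescribes all edges in a box, at a cost exponential in $k$. We instead open a single edge (Section 3). This bounds the *expected number* of places where one cluster comes close to the backbone of another.

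A place where two unconnected backbones come close has one more arm, so by the BK inequality such places disappear at large scales. The projected backbone is therefore a planar percolation process with almost the same crossings as the slab, and [KT] applies to it (Section 4). Section 5 combines the one-edge surgery with the geometric scheme of [BS] to prove Theorem 2.

Conditioning on a cluster in order to bring another one next to it is an idea of Cerf [Ce]. Recovering the location of a modification from a branch point comes from [DST]. Our count of branch points is in the spirit of Burton and Keane [BuK]. Gaining from an extra arm mirrors the planar comparison between five and six arms.

## 2. Tools

We use the Harris and BK inequalities [Gr] and Menger's theorem. We also use that two planar lattice paths in a strip must meet if their endpoints interlace on its boundary. We need three further results.

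**(KT)** [KT, Theorem 1 and Lemma 1(iii)]. Let $\mathcal C(m,n)$ be the event that $[-m,m]\times[-n,n]$ is crossed from left to right. There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. For every positively associated bond percolation measure $\mu$ on $\mathbb Z^2$ that is invariant under all lattice symmetries, and all integers $m,\lambda\ge1$,
$$\mu(\mathcal C(10m,m))\ge\psi\big(\mu(\mathcal C(m,10m))\big),\qquad \mu(\mathcal C(\lambda m,m))\ge\mu(\mathcal C(2m,m))^{2\lambda-1}.$$

**(LSS)** [LSS]. There is $\varepsilon_0>0$ such that every $7$-dependent site percolation on $\mathbb Z^2$ with all marginals above $1-\varepsilon_0$ has an infinite cluster.

**(DT)** [DT]. On $\mathbb Z^d$, for $p\ge p_c(\mathbb Z^d)$ and every finite set $S\ni0$,
$$p\sum_{x\in S,\ y\notin S,\ x\sim y}\mathbb P_p(0\leftrightarrow x\text{ in }S)\ge1 .$$

The following finite-size criterion is standard.

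**Lemma 4.** On every admissible graph, $a(s)\ge c_0:=8^{-169}$ for all $s\ge\ell$.

*Proof.* Suppose $a(s)<c_0$. Then $p<1$, and by continuity the same inequality holds at some $p'>p$. Work at $p'$, and mark $z\in s\mathbb Z^2$ if $B(z,s)\leftrightarrow\{|v-z|\ge2s\}$. This depends only on edges in $B(z,3s)$.

An infinite open path yields an infinite self-avoiding path of marked sites, with diagonal steps allowed. Among any $j$ sites, at least $j/169$ are at mutual distances greater than $6s$. So a marked path of $j$ sites from a given site has probability at most $(8a(s)^{1/169})^j$, which tends to $0$. This contradicts $p'>p$. ∎

For $t>\ell$, the event defining $a(t)$ depends only on edges with an endpoint in $\{t<|v|<2t\}$. By independence, for $s>\ell$,
$$\mathbb P\big(B(0,s)\leftrightarrow\{|v|\ge n\}\big)\le\prod_{i\ge0:\ 2\cdot4^is\le n}a(4^is).\tag{1}$$
In particular, (H) implies that
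$$\pi(n):=\max_x\mathbb P\big(x\leftrightarrow\{|v-x|\ge n\}\big)\longrightarrow0.$$

## 3. One-edge surgery

Let $\Lambda$ be an induced subgraph of $G$ whose open clusters are almost surely finite. In this section all configurations and connections are in $\Lambda$.

For $W\subset\Lambda$, write $v\Rightarrow W$ if $v\in W$ or there are two edge-disjoint open paths from $v$ to $W$. By Menger's theorem, this fails exactly when $v$ can be separated from $W$ by closing at most one edge. Write $\omega\setminus f$ for the configuration $\omega$ with the edge $f$ closed, and $E(Q)$ for the set of edges with both ends in $Q$.

**Lemma 5.** Let $A,Q\subset\Lambda$ be finite, and let $x,y\in Q$ satisfy $\mathbb P(x\leftrightarrow y\text{ in }Q)\ge\tau>0$. Let
$$D\subset\{A\leftrightarrow x,\ A\not\leftrightarrow y,\ y\Rightarrow W\}$$
be an event that is preserved by opening edges with no endpoint in the cluster of $A$.

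Let $D^*$ be the set of configurations $\omega'$, obtained from some $\omega\in D$ by opening one edge, such that $A\leftrightarrow y$ in $\omega'$ and some $\omega'$-open edge $f=vv'\in E(Q)$ satisfies:

- (a) in $\omega'\setminus f$ we have $A\leftrightarrow v$, $A\not\leftrightarrow v'$ and $v'\Rightarrow W$;
- (b) $A$ is connected to the same vertices of $W$ in $\omega'\setminus f$ as in $\omega$.

Then
$$\mathbb P(D)\le\frac{|E(Q)|}{p\tau}\,\mathbb P(D^*).$$

*Proof.* Condition on the vertex set $S$ of the cluster of $A$ and on the states of all edges touching $S$. We may assume $x\in S$ and $y\notin S$. The remaining edges are independent, and $D$ is increasing in them.

Let $Z$ be the event that $y$ is connected in $Q\setminus S$ to a neighbour of $S\cap Q$. This is an increasing event of the remaining edges. For fixed $S$, any open path from $y$ to $x$ in $Q$, stopped just before it enters $S$, realizes $Z$. Hence $Z$ has probability at least $\tau$, and Harris's inequality gives $\mathbb P(D\cap Z)\ge\tau\,\mathbb P(D)$.

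Take $\omega\in D\cap Z$. Choose a self-avoiding path $v_0,v_1,\dots,v_m=y$ in $Q$ such that $v_0\in S$ and $v_1,\dots,v_m$ is an open path outside $S$. Let $\omega'$ be obtained by opening the closed edge $e=v_0v_1$. Then $A\leftrightarrow y$ in $\omega'$.

Let $j\ge1$ be minimal with $v_j\Rightarrow W$ in $\omega$, and put $v=v_{j-1}$, $v'=v_j$ and $f=vv'$. If $j=1$, then $\omega'\setminus f=\omega$, so (a) and (b) hold.

Suppose $j>1$. Closing some single edge separates $v$ from $W$ in $\omega$. Since $v'$ stays connected to $W$, that edge must be $f$. So the cluster $S'$ of $v$ in $\omega\setminus f$ misses $W$ and $v'$, and it contains $v_1$. A self-avoiding open path from $v'$ to $W$ cannot use $f$, so $v'\Rightarrow W$ in $\omega\setminus f$. The cluster of $A$ in $\omega'\setminus f$ is $S\cup S'$. This gives (a) and (b).

Thus $\omega'\in D^*$. For each $e\in E(Q)$, the probability that $e$ is closed and that opening it produces an element of $D^*$ is at most $\mathbb P(D^*)/p$. Summing over $e$ finishes the proof. ∎

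## 4. Asymptotic planarity and the proof of Theorem 3

Let $G$ be admissible and satisfy (H). Call a vertex $x$ an *$r$-backbone vertex* if there are two edge-disjoint open paths from $x$ to $\{|v-x|\ge r\}$. This is an increasing event of the edges in $B(x,r+\ell)$.

An *$r$-defect at $y$* is a pair $(x,y)$ of $r$-backbone vertices with $|x-y|\le2\ell$ that are not connected in $B(y,r)$.

**Proposition 6.** For each fixed $M$, the probability that there is an $8s$-defect at some vertex of $B(0,Ms)$ tends to $0$ as $s\to\infty$.

*Proof.* By translation invariance it suffices to take $M=1$. By connectedness and periodicity, there are $\ell'\ge2\ell$ and $\tau>0$ such that, with $Q_y=B(y,\ell')$,
$$\mathbb P(x\leftrightarrow y\text{ in }Q_y)\ge\tau\qquad\text{whenever }|x-y|\le2\ell.$$
Let $b=|Q_y|$, and let $\Delta$ be the maximal degree of $G$. For $s\ge\ell'$ set
$$I=B(0,2s),\qquad\Lambda=B(0,4s+\ell),\qquad W=\{v\in\Lambda:|v|\ge4s\}.$$
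All connections below are in $\Lambda$.

*Step 1: removing one arm.* Suppose $(x,y)$ is an $8s$-defect with $y\in B(0,s)$. Then $x\Rightarrow W$ and $y\Rightarrow W$. Also $x\not\leftrightarrow y$, because $\Lambda\subset B(y,8s)$.

Condition on the cluster of $y$, including its edges, and suppose it does not contain $x$. Let $q$ be the conditional probability of $x\leftrightarrow W$. Then $q\le\pi(2s)$, and by BK the conditional probability of $x\Rightarrow W$ is at most $q^2\le\pi(2s)q$. Hence
$$\mathbb P\big((x,y)\text{ is an }8s\text{-defect}\big)\le\pi(2s)\,\mathbb P(D_{xy}),\tag{2}$$
where $D_{xy}=\{x\leftrightarrow W,\ x\not\leftrightarrow y,\ y\Rightarrow W\}$.

*Step 2: surgery.* Call an open edge $f\in E(I)$ a *junction* if its ends can be labelled $v,v'$ so that, in $\omega\setminus f$,
$$v\not\leftrightarrow v',\qquad v\leftrightarrow W,\qquad v'\Rightarrow W.$$
Let $J$ be the number of junctions. Apply Lemma 5 with $A=\{x\}$, $Q=Q_y\subset I$ and $D=D_{xy}$. On $D_{xy}^*$, the set $Q_y$ contains a junction. A given edge lies in $Q_y$ for at most $b$ vertices $y$, and each $y$ has at most $b$ partners $x$. Therefore
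$$\sum_{x,y}\mathbb P(D_{xy})\le\frac{\Delta b^3}{p\tau}\,\mathbb E J.\tag{3}$$

*Step 3: counting junctions.* Let $N$ be the maximal number of edge-disjoint open paths from $I$ to $W$. We claim that $J\le3N$.

By Menger's theorem, some $N$ open edges separate $I$ from $W$. Let $I^*$ be the set of vertices reached from $I$ by open paths avoiding these edges. Then $I^*\cap W=\emptyset$, and at most $N$ open edges leave $I^*$. Call them *exits*.

Take the open subgraph induced on $I^*$, and attach each exit as a pendant edge with its own new leaf. Contract all edges other than junctions and exits, deleting loops. Junctions lie on no open cycle, so the result is a forest.

By the definition of a junction, both of its ends have degree at least $2$ in this forest, and one of them has degree at least $3$. So in a tree containing a junction, every leaf comes from an exit. In a finite tree with $l\ge2$ leaves,
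$$\sum_{\deg v\ge3}\deg v\le3\sum_{\deg v\ge3}(\deg v-2)=3(l-2).$$
This proves the claim.

By BK, $\mathbb P(N\ge j)\le a(2s)^j$. Together with (2) and (3), this shows that the expected number of $8s$-defects at vertices of $B(0,s)$ is at most
$$\frac{3\Delta b^3}{p\tau}\cdot\frac{\pi(2s)}{1-a(2s)}.$$
This tends to $0$ by (H). ∎

### The projected backbone

Let $m$ be a large integer and put $r=8\lfloor m/32\rfloor\le m/4$. Define a bond configuration $\eta$ on the square lattice as follows. An edge is $\eta$-open if some $r$-backbone vertex, called a *witness*, lies within distance $\ell$ of both of its ends.

The configuration $\eta$ is an increasing function of $\omega$, so its law $\mu$ is positively associated. Since $G$ is admissible, $\mu$ is invariant under the lattice symmetries. Thus (KT) applies to $\mu$.

Let $\mathcal H(m,n)$ be the event that $\{v_1\le-m\}\leftrightarrow\{v_1\ge m\}$ in $\{|v_2|\le n\}\subset G$. Put $\chi(m)=\mathbb P(\mathcal H(2m,10m))$.

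*Projecting.* A self-avoiding path realizing $\mathcal H(2m,10m)$ has a subpath from $\{v_1\le-m\}$ to $\{v_1\ge m\}$ inside $\{|v_1|\le m+\ell\}$. Each vertex of the subpath is at distance at least $m-\ell\ge r$ from both ends of the whole path, so it is an $r$-backbone vertex. The projections of consecutive vertices are then joined by $\eta$-open monotone lattice paths. So $\eta\in\mathcal C(m,10m)$, and (KT) gives
$$\mu(\mathcal C(10m,m))\ge\psi(\chi(m)).\tag{4}$$

*Lifting.* Witnesses of consecutive edges of an $\eta$-open path are within distance $2\ell$ of each other. Suppose there is no $r$-defect at any vertex within distance $\ell$ of the path. Then all its witnesses are connected in $G$ within distance $r+\ell\le m$ of the path.

*Comparison with $a$.* For $4m\le s\le4m+3$, the event defining $a(s)$ is contained in the union of four translated and rotated copies of $\mathcal H(2m,10m)$. Harris's inequality for their complements gives
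$$a(s)\le1-(1-\chi(m))^4.\tag{5}$$

### The lower bound

Lemma 4 and (5) give $\chi(m)\ge c_0/4$. Put $c_1=\psi(c_0/4)$. By (4) and (KT), $\mu(\mathcal C(\lambda m,m))\ge c_1^{2\lambda}$. By lifting and Proposition 6, for each fixed integer $\lambda\ge2$,
$$\liminf_{m\to\infty}\mathbb P\big(\mathcal H((\lambda-1)m,2m)\big)\ge c_1^{2\lambda}.$$
Take $m=\lfloor(n-1)/4\rfloor$ and $\lambda=\lceil2\rho\rceil+2$. For large $n$ we have $2(\lambda-1)m\ge\rho n$, so
$$\liminf_{n\to\infty}\Pi(\lfloor\rho n\rfloor,n)\ge c_1^{4\rho+6}.$$

### The upper bounds

Call $z\in\mathbb Z^2$ *good* if the following three events occur:

- $\eta$ crosses $4mz+[-10m,10m]\times[-m,m]$ horizontally;
- $\eta$ crosses $4mz+[-m,m]\times[-10m,10m]$ vertically;
- there is no $r$-defect at any vertex of $B(4mz,11m)$.

For large $m$, goodness depends only on edges in $B(4mz,12m)$, so the good sites form a $7$-dependent process. The four crossings belonging to two adjacent good sites form a connected set. By lifting, an infinite cluster of good sites produces an infinite open cluster in $G$.

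It follows that $\mathbb P(0\text{ is good})\le1-\varepsilon_0$. Otherwise, by continuity, this probability would exceed $1-\varepsilon_0$ at some parameter below $p$, and (LSS) would give percolation there.

On the other hand, (4) and Proposition 6 give
$$\mathbb P(0\text{ is good})\ge2\psi(\chi(m))-1-o(1).$$
Hence $\limsup_m\chi(m)\le\psi^{-1}(1-\varepsilon_0/2)<1$. By (5), there are an absolute constant $c_2\in(0,1)$ and some $s_0=s_0(G)>\ell$ such that
$$a(s)\le1-c_2\qquad\text{for all }s\ge s_0.\tag{6}$$

For $n\ge2s$, the product in (1) has at least $\frac13\log_2(n/s)$ factors. This proves the one-arm bound with $\delta=-\frac13\log_2(1-c_2)$.

Finally, let $s=\lfloor(\lfloor\rho n\rfloor-1)/2\rfloor$ with $n$ large. A crossing counted by $\Pi(\lfloor\rho n\rfloor,n)$ visits one of the boxes $B((0,js),s)$, $0\le j\le n/s$, and reaches distance $2s$ from its centre. There are at most $2+2/\rho$ such boxes. By (6) and Harris's inequality,
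$$1-\Pi(\lfloor\rho n\rfloor,n)\ge c_2^{2+2/\rho}.$$
This proves Theorem 3, and hence Theorem 1, with $c=\min(c_1^6,c_2^2)$. ∎

## 5. Proof of Theorem 2

Now let $G$ be a slab or a periodic slab. Put $\kappa=k$ if $d=3$ or the slab is periodic, and $\kappa=k^{\log_2k}$ otherwise. Constants $c,C$ may change from line to line and depend only on $d$ and $\rho$.

We have $1>p\ge p_c(\mathbb Z^d)\ge1/(2d)$. For the periodic slab, the middle inequality holds because passing to a quotient cannot decrease $p_c$ [BeS, Theorem 1].

### 5.1 Short connections

On $\mathbb Z^d$ with parameter $p$, for every integer $t\ge1$,
$$\mathbb P_p\big(0\leftrightarrow te_1\text{ in }[0,t]\times[-t,t]^{d-1}\big)\ge(2t)^{-C}.\tag{7}$$
This is a reflection argument, as in [Ce, Lemma 6.1]. Let $m=\lfloor t/2\rfloor$. By (DT) and symmetry, some point $(m,z)$ is connected to $0$ in $[-m,m]^d$ with probability at least $(2d)^{-1}(2m+1)^{1-d}$. The same holds for $(-m,z)$. Apply Harris's inequality, translate $(-m,z)$ to the origin, and add one edge if $t$ is odd.

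Call a translated or rotated copy of the event in (7) a *move* of length $t$. For a move of length $1$ we use just the single edge. A move of length at most $k$ has probability at least $k^{-C}$, and moves can be concatenated by Harris's inequality.

**Lemma 7.** If $|x-y|\le1$, then $\mathbb P(x\leftrightarrow y\text{ in }B(y,k))\ge\kappa^{-C}$.

*Proof.* After at most two unit moves, we may assume that $x$ and $y$ lie in the same column. For the slab with $d=3$, one move joins them. For the periodic slab, $O(d)$ moves of length at most $(k-1)/2$ join them.

For $d\ge4$, define the *depth* of a vertex $v$ as $\min_{i\ge3}\min(v_i,k-1-v_i)$, and let $h=\lfloor(k-1)/2\rfloor$. At most $d$ unit moves reach depth at least $\min(1,h)$. From depth $t\ge1$, at most $d$ moves of length at most $t$ reach depth at least $\min(2t,h)$, and these moves fit inside the slab. From depth $h$, at most $d$ unit moves reach $(y_1,y_2,h,\dots,h)$. Thus $O(d\log k)$ moves join $x$ to $y$. ∎

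### 5.2 Gluing in strips

Fix an integer $u\ge k$ and put $w=21u$. For $j\ge-1$ let
$$T_j=[-jk,\,w+jk]\times\mathbb Z,$$
and write $\leftrightarrow_j$ for connection in $T_j$. Sets are implicitly intersected with the strip in use. Open clusters in $T_j$ are almost surely finite.

For a set $I$ of heights, define
$$L\,I=\{v_1\le0,\ v_2\in I\},\qquad R\,I=\{v_1\ge w,\ v_2\in I\}.$$
Our goal is to bound from below
$$h_j(t)=\mathbb P\big(L(-\infty,0]\leftrightarrow_jL[t,\infty)\big).$$
This quantity increases in $j$ and decreases in $t$.

**Lemma 8.** There is $K$ with $k^{d-1}\le K\le\kappa^C$, independent of $u$ and $j$, with the following property. Let $A\subset T_{j+1}$ be finite and let $W'\subset W\subset T_{j+1}$. Take all connections in $T_{j+1}$. Let $\mathcal T$ be the event that there are vertices $x$ and $y\in T_j$ with
$$|x-y|\le1,\qquad A\leftrightarrow x,\qquad y\Rightarrow W,\qquad y\leftrightarrow W'.$$
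Then
$$\mathbb P(\mathcal T,\ A\not\leftrightarrow W)\le(K-1)\,\mathbb P(A\leftrightarrow W').\tag{8}$$
In particular, when $W'=W$,
$$\mathbb P\big(\mathcal T\cup\{A\leftrightarrow W\}\big)\le K\,\mathbb P(A\leftrightarrow W).\tag{9}$$

*Proof.* For each pair $x,y$, apply Lemma 5 with $Q=B(y,k)\subset T_{j+1}$, with $\tau$ from Lemma 7, and with
$$D_{xy}=\{A\leftrightarrow x,\ A\not\leftrightarrow W,\ y\Rightarrow W,\ y\leftrightarrow W'\}.$$
On $D_{xy}^*$ we have $A\leftrightarrow W'$. Moreover, $B(y,k)$ contains an open edge $f=vv'$ such that closing $f$ separates $A$ from $W$ and leaves $v'\Rightarrow W$.

A configuration with $A\leftrightarrow W$ has at most one such edge. Indeed, two such edges $f,g$ would both lie on a self-avoiding open path from $A$ to $W$, say with $f$ first. After closing $g$, the end $v'$ of $f$ would still be connected to both $A$ and $W$, a contradiction.

With $b=|B(y,k)|$, it follows that $\sum_{x,y}\mathbb P(D^*_{xy})\le b^2\,\mathbb P(A\leftrightarrow W')$. So (8) holds with $K=1+2db^3/(p\tau)$. ∎

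Inequality (9) connects $A$ to one of the two ends of a path, without saying which. The next lemma selects the desired end.

**Lemma 9.** Let $j\ge0$ and $t\ge1$ be integers, let $Z\in\{L,R\}$, and put
$$\alpha=\mathbb P\big(L(-\infty,0]\leftrightarrow_jZ[t,5t/4]\big).$$
Then
$$h_{j+1}(3t/2)\ge\frac{\alpha^4}{(16(j+2)K)^2}.$$

*Proof.* Let $A_-=L[-H,0]$ and $A_+=L[2t,2t+H]$. It suffices to prove the bound with $A_-$ in place of $L(-\infty,0]$ in the definition of $\alpha$, and then let $H\to\infty$. We may assume $\alpha>0$. Connections without a subscript are in $T_{j+1}$.

*Case 1.* Suppose that for some integer $s\in[3t/4,5t/4]$, one of $A_\pm$ is connected to the row $Z\{s\}$ with probability at least $\alpha^2/16$.

The row has at most $(j+2)K$ vertices. So one of them is connected to that set with probability at least $\alpha^2/(16(j+2)K)$. Reflect in $\{v_2=s\}$ and apply Harris's inequality. The set and its mirror image are at vertical distance at least $3t/2$, which gives the bound.

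*Case 2.* Suppose that all these probabilities are less than $\alpha^2/16$.

Let $J=Z[t,t']$, where $t'$ is the least integer such that
$$\max\big(\mathbb P(A_-\leftrightarrow J),\ \mathbb P(A_+\leftrightarrow J)\big)\ge\alpha/4.$$
Then $t'\le5t/4$. By minimality and the assumption of this case, both probabilities are at most $\alpha/2$. Write $\{X,Y\}=\{A_-,A_+\}$ with $\mathbb P(Y\leftrightarrow J)\ge\alpha/4$. Put
$$U=Z[t,5t/4]\ \text{ if }X=A_-,\qquad U=Z[3t/4,t]\ \text{ if }X=A_+.$$
By reflection symmetry, $\mathbb P(X\leftrightarrow_jU)=\alpha$ in both cases. The Harris and BK inequalities give, respectively,
$$\mathbb P(X\leftrightarrow_jU,\ Y\leftrightarrow J)\ge\alpha\,\mathbb P(Y\leftrightarrow J),$$
$$\mathbb P(X\leftrightarrow J,\ Y\leftrightarrow J,\ X\not\leftrightarrow Y)\le\tfrac\alpha2\,\mathbb P(Y\leftrightarrow J).$$
So the event
$$\mathcal F=\{X\leftrightarrow_jU,\ Y\leftrightarrow J,\ X\not\leftrightarrow Y\cup J\}$$
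has probability at least $\alpha^2/8-\mathbb P(X\leftrightarrow Y)$.

When $X\leftrightarrow_jU$, choose an open path $\sigma\subset T_j$ from $X$ to $U$ by a rule that depends only on the open cluster of $X$ in $T_{j+1}$. Let $s$ be the height of its last vertex. Given that cluster, and on $\{X\not\leftrightarrow Y\}$, a connection from $Y$ to $Z\{s\}$ must avoid the cluster. Its conditional probability is therefore at most $\alpha^2/16$. Hence
$$\mathbb P\big(\mathcal F,\ Y\not\leftrightarrow Z\{s\}\big)\ge\alpha^2/16-\mathbb P(X\leftrightarrow Y).\tag{10}$$

On the event in (10), let $\sigma'$ be a self-avoiding open path from $Y$ to $J$. Both $\sigma$ and $\sigma'$ end at heights in $(0,2t)$, and the one starting in $A_-$ ends strictly higher. Indeed, if $X=A_-$, then $\sigma$ ends in $U\setminus J$. If $X=A_+$, then $s\le t$, while $\sigma'$ ends at a height at least $t$ and different from $s$.

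Extend the four ends horizontally outwards to the boundary of $T_{j+1}$. The new endpoints interlace, so the extended projections meet. The four extensions lie in distinct rows. Those of $\sigma$ lie in $X\cup Z\{s\}$, which $\sigma'$ avoids. Those of $\sigma'$ lie in $Y\cup J$, which $\sigma$ avoids. Therefore $\sigma$ and $\sigma'$ visit a common column, and this column lies in $T_j$.

Apply (8) with $A=X$, $W=Y\cup J$ and $W'=Y$. Together with (10), it gives
$$h_{j+1}(2t)\ge\mathbb P(X\leftrightarrow Y)\ge\frac{\alpha^2}{16K},$$
which implies the bound. ∎

We record two consequences. First take $Z=L$. Then $h_j(t)\le\alpha+h_j(5t/4)$, so one of the two terms is at least $h_j(t)/2$. In either case
$$h_{j+1}(5t/4)\ge\frac{h_j(t)^4}{(64(j+2)K)^2}.\tag{11}$$
This extends to real $t\ge1$, since $h_j(t)=h_j(\lceil t\rceil)$.

Next put
$$\varepsilon=h_2(u),\qquad g=\mathbb P\big(L(-\infty,0]\leftrightarrow_1R[u,84u]\big).$$
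The integers in $[u,84u]$ are covered by a bounded number of intervals $[t,5t/4]$ with integer $t\ge u$. So Lemma 9 with $Z=R$ gives
$$g\le CK^{1/2}\varepsilon^{1/4}.\tag{12}$$

### 5.3 The initial estimate

The geometry of the following proof is adapted from [BS, Section 6].

**Proposition 10.** $\varepsilon\ge cK^{-14}$.

*Proof.* *Step 1: crossings.* By Lemma 4 and symmetry, $[0,w]\times[-2w,2w]$ is crossed horizontally with probability at least $c_0/4$. Cover its left side by $84$ intervals of length $u$. With $c_3=c_0/336$, translation invariance gives
$$\mathbb P\big(L[0,u]\leftrightarrow_0R[-84u,84u]\big)\ge c_3.\tag{13}$$
If $g\ge c_3/4$, the proposition follows from (12). Otherwise,
$$\mathbb P\big(L[0,u]\leftrightarrow_0R[-u,2u]\big)\ge c_3-2g\ge c_3/2.\tag{14}$$

*Step 2: a downward path.* Let $S=L[9u,10u]$ and
$$q=\mathbb P(S\leftrightarrow_0\{v_2=0\})=\mathbb P(S\leftrightarrow_0\{v_2=19u\}).$$
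We claim that $q\ge c_3^2/(8K)$. This is clear if $q\ge c_3/4$.

Otherwise, by (13), with probability at least $c_3/2$ there is a horizontal crossing of $[0,21u]\times[0,19u]$ starting in $S$. By rotation, $[u,20u]\times[0,19u]$ is crossed vertically with probability at least $c_3/2$. Two such crossings visit a common column of $T_{-1}$. Apply Harris's inequality and (9), with $j=-1$, $A=S$ and $W=\{v_2\in\{0,19u\}\}$. This gives $c_3^2/4\le2Kq$, proving the claim.

*Step 3: separated clusters.* Let $X=L[u,2u]$. Let $\mathcal N$ be the increasing event that the clusters of $X$ and $S$ in $T_1$ come within distance $1$ of each other, and put $\nu=\mathbb P(\mathcal N)$. Let
$$W=L[3u,8u]\cup R[3u,8u].$$
By translation and reflection, $\mathbb P(X\cup S\leftrightarrow_1W)\le2(\varepsilon+g)$.

On $\mathcal N$ there is a planar lattice path in $T_1$ that stays within distance $1$ of the cluster of $X\cup S$ and joins two points of the left boundary of $T_1$, with heights in $[u,2u]$ and $[9u,10u]$.

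Suppose also that there is a self-avoiding open path in $T_0$ from $L[5u,6u]$ to $R[4u,7u]$. Extend it horizontally to both sides of $T_1$. Its projection must meet the planar path above. If they meet on an extension, then $X\cup S\leftrightarrow_1W$. Otherwise the event $\mathcal T$ of Lemma 8 occurs, with $j=0$, $A=X\cup S$ and $W'=W$. By Harris's inequality, (14) and (9),
$$\nu c_3/2\le2K(\varepsilon+g).$$
Combining this with (12) and Step 2,
$$\xi:=\nu/q\le CK^{5/2}\varepsilon^{1/4}.\tag{15}$$

*Step 4: a deterministic barrier.* For a finite set $\Sigma\subset T_1$, let $\varphi(\Sigma)$ be the probability that $X$ is connected in $T_1$ to a vertex within distance $1$ of $\Sigma$. This event depends only on edges that do not touch $\Sigma$. The event that the cluster of $S$ in $T_1$ has vertex set $\Sigma$ depends only on edges that do touch $\Sigma$. So $\varphi$, evaluated at the cluster of $S$, has expectation $\nu$.

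With probability $q$, that cluster contains an open path in $T_0$ from $S$ to $\{v_2=0\}$. Hence there is a deterministic path $\gamma\subset T_0$ from $S$ to $\{v_2=0\}$ such that the union $\Gamma$ of its columns satisfies
$$\mathbb P(X\leftrightarrow_1\Gamma)\le\xi.$$
We stop $\gamma$ at its first visit to $\{v_2=0\}$.

*Step 5: reflection.* Let $X',S',\gamma',\Gamma'$ be the mirror images of $X,S,\gamma,\Gamma$ in $\{v_2=0\}$. Every path in $T_0$ from $X$ to the right side meets $\Gamma\cup\Gamma'$. So (13) gives
$$\mathbb P(X'\leftrightarrow_0\Gamma)=\mathbb P(X\leftrightarrow_0\Gamma')\ge c_3-\xi.$$
By Harris's inequality, the event
$$\{X\leftrightarrow_0\Gamma',\quad X'\leftrightarrow_0\Gamma,\quad X\not\leftrightarrow_0\Gamma,\quad X'\not\leftrightarrow_0\Gamma'\}$$
has probability at least $c_3^2-4\xi$.

On this event, take self-avoiding open paths in $T_0$: a path $\sigma$ from $X$ to $\Gamma'$, and a path $\sigma'$ from $X'$ to $\Gamma$. In projection, continue $\sigma$ back along $\gamma'$ to $S'$, and continue $\sigma'$ back along $\gamma$ to $S$. The sets $S',X',X,S$ occur in this order on the left side, so the continued paths meet.

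Now $\sigma$ avoids $\Gamma$, and $\sigma'$ avoids $\Gamma'$. In particular neither ends in the column $\Gamma\cap\Gamma'$, so the two continuations lie in $\{v_2<0\}$ and $\{v_2>0\}$ respectively. It follows that $\sigma$ and $\sigma'$ themselves visit a common column.

Apply (9) with $j=0$, $A=X$ and $W=X'\cup\Gamma$. This gives
$$c_3^2-4\xi\le K(\varepsilon+\xi).$$
By (15), $c_3^2\le CK^{7/2}\varepsilon^{1/4}$, which proves the proposition. ∎

### 5.4 Conclusion

Let $i$ be the least integer with $(5/4)^i\ge44\rho$, and put $M=22(2i+5)$.

Suppose first that $n\ge Mk$, and take $u=\lfloor n/22\rfloor$. Then $u\ge(2i+5)k$, so $T_{i+2}$ is at most $n$ columns wide. Also $(5/4)^iu\ge\rho n$. Proposition 10 and $i$ applications of (11) give
$$h_{i+2}(\rho n)\ge\kappa^{-C}.$$
A path realizing this event runs from height at most $0$ to height at least $\rho n$ within $T_{i+2}$. Rotating by a right angle gives $\Pi(m,n)\ge\kappa^{-C}$.

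Suppose now that $n<Mk$. Cross the rectangle along its central axis by moves of length at most
$$t=\max\Big(1,\Big\lfloor\frac{\min(n,k)-1}{2}\Big\rfloor\Big)\ge\frac{n}{4M}.$$
These moves fit inside the rectangle, and at most $1+4M\rho$ of them are needed. So $\Pi(m,n)\ge k^{-C}\ge\kappa^{-C}$. This proves Theorem 2. ∎
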